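\documentclass[letterpaper,reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\p{\partial}
\def\Om{\Omega}
\def\ls{\lesssim}
\def\jg{[\![\gamma]\!]}
\def\tv{\mathsf t}
\def\fa{\mathfrak a}
\def\fF{\mathfrak F}
\def\bu{\mathbf u}
\def\cT{\mathcal T}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cY{\mathcal Y}
\def\cZ{\mathcal Z}
\def\cC{\mathcal C}
\def\cN{\mathcal N}
\def\X{\mathbb X}
\def\ini{{\rm in}}
\def\crit{{\rm cr}}
\DeclareMathOperator{\dive}{div}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1}.\ }
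\newcommand{\topic}[1]{\par\smallskip\noindent$\bullet$ \underline{\textsl{#1}}\par}

\begin{document}

\title{Contact Lines at Critical Regularity: 2D Navier-Stokes Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a viscous fluid in a 2D vessel whose contact points move by the law
\[
\mathscr W(\p_t\zeta(\pm\ell,t))=\jg\mp\sigma\frac{\p_1\zeta}{(1+|\p_1\zeta|^2)^{1/2}}(\pm\ell,t).
\]
Guo, Tice, Wu, Yang and Zheng obtained global solutions for small data obeying a hierarchy of compatibility conditions. We prove global existence, uniqueness and exponential decay for data that are small only in a scaling-critical norm: $H^1$ for the velocity, and $W^{1,\infty}\cap H^{3/2}$ with a Hardy condition for the surface. The data need not be compatible with the contact law. Data of any size in $H^1\times H^m$, $m>3/2$, generate a unique local solution. This range is sharp: we exhibit arbitrarily small velocities, lying in $H^r$ for every $r<1$, from which no solution with bounded slope issues.
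\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problem Formulation}

Let $I=(-\ell,\ell)$. The vessel is a connected open set $\mathcal V\subset\mathbb R^2$ with $C^2$ boundary. Its part in $\{y_2\le0\}$ is bounded, and its part in $\{y_2>0\}$ is $I\times(0,\infty)$. A rim at finite height changes nothing while the surface stays below it. A positive function $\zeta$ on $\bar I$ determines the domain $\Om_\zeta=\mathcal V\setminus\{y_1\in I,\ y_2\ge\zeta(y_1)\}$. At time $t$ the fluid fills $\Om(t)=\Om_{\zeta(t)}$. It is bounded by the graph $\Sigma(t)$ of $\zeta(t)$ and by the wetted wall $\Sigma_w(t)$, which has unit normal $\nu$ and unit tangent $\tau$. Writing $\zeta'=\p_1\zeta$, put
\[
\cN=(-\zeta',1),\qquad \tv(z)=\frac{(1,z)}{\sqrt{1+z^2}},\qquad \mathcal H(\zeta)=\tv_2(\zeta')',\qquad\text{so that}\quad \mathcal H(\zeta)\cN=\tv(\zeta')'.
\]
With $\mathbb Du=\nabla u+\nabla^Tu$ and $S(P,u)=P\,{\rm Id}-\mu\mathbb Du$, the equations of motion are
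\begin{equation}\label{NS}
\left\{\begin{aligned}
&\p_tu+u\cdot\nabla u+\dive S(P,u)=0,\quad \dive u=0&&\text{in }\Om(t),\\
&S(P,u)\cN=(g\zeta-\sigma\mathcal H(\zeta))\cN,\quad \p_t\zeta=u\cdot\cN&&\text{on }\Sigma(t),\\
&(S(P,u)\nu-\beta u)\cdot\tau=0,\quad u\cdot\nu=0&&\text{on }\Sigma_w(t),\\
&\mathscr W(\p_t\zeta)=\jg\mp\sigma\tv_2(\zeta')&&\text{at }y_1=\pm\ell.
\end{aligned}\right.
\end{equation}
Here $\mu,g,\sigma,\beta>0$ and $|\jg|<\sigma$. The function $\mathscr W$ is an increasing $C^2$ diffeomorphism of $\mathbb R$ with $\mathscr W(0)=0$, and $\mathscr V$ is its inverse. We fix a positive equilibrium $\zeta_0\in C^\infty(\bar I)$ (see \cite{GT18}):
\begin{equation}\label{equil}
g\zeta_0-\sigma\mathcal H(\zeta_0)=P_0\ \text{ in }I,\qquad \sigma\tv_2(\zeta_0')(\pm\ell)=\pm\jg .
\end{equation}
Its contact angle can be any number in $(0,\pi)$.

The combination of Navier slip with a dynamic contact angle is discussed in \cite[Ren-E]{RE}. For Stokes flow near equilibrium, decay estimates are due to \cite[Guo-Tice]{GT18} and local solutions to \cite[Zheng-Tice]{ZT}. The a priori estimates for \eqref{NS} are due to \cite[Guo-Tice]{GT24}.

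The work closest to ours is \cite[Guo-Tice-Wu-Yang-Zheng]{GTWYZ}, where global solutions of \eqref{NS} are constructed. The data there comprise the velocity, the surface and two time derivatives of each, linked by three levels of compatibility conditions. They must be small in an energy containing $\|u\|_{W^{2,q}}$, $\|\zeta-\zeta_0\|_{W^{3-1/q,q}}$, $\|\p_t^2u\|_{L^2}$ and $\|\p_t^2\zeta\|_{H^1}$ for some $q\in(1,2)$. In addition $\p_t^2\zeta(0)$ must be small in $W^{2-1/q,q}$.

Sessile drops are treated by the same high-order energy method in \cite[Tice-Wu]{TW} and \cite[Yang]{Y1,Y2}, and a priori estimates in three dimensions are proved in \cite[Guo-Tice-Yang]{GTY}. For a fixed angle, see \cite[Schweizer]{S01} for the value $\pi/2$, and \cite[Gnann-Kn\"upfer-Lam-Masmoudi-Sauer]{GKLMS} for Stokes flow with small angles and small compatible data. The latter paper suggests that time weights should remove its compatibility conditions. In the absence of walls, capillary Stokes flow is well posed for surfaces in $H^m$, $3/2<m<2$, by \cite[Matioc-Prokert]{MP}. We know of no earlier existence result for \eqref{NS} with large, incompatible or critical data. Our aim is to determine the Sobolev spaces of data in which \eqref{NS} can be solved.

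For $r>1/2$, let $V^r(\Om_\zeta)$ consist of the divergence-free fields in $H^r(\Om_\zeta)$ that are tangent to the wall. Set
\[
((u,w))=\frac\mu2\int_{\Om_\zeta}\mathbb Du:\mathbb Dw+\beta\int_{\Sigma_w}u\cdot w .
\]

\begin{definition}\label{def:sol}
Let $0<s<1/2$. A pair $(u,\zeta)$ is an \emph{$s$-regular solution} on a time interval if the following hold on each compact subinterval. The function $\zeta$ has a positive lower bound, and
\[
\|u\|_{H^{1+s}(\Om(t))}+\|\p_tu\|_{L^2(\Om(t))}+\|\zeta\|_{H^{3/2+s}(I)}
\]
is essentially bounded. For a.e.\ $t$ we have $u\in V^1(\Om(t))$, the identity $\p_t\zeta=u\cdot\cN$, the contact law, and
\begin{equation}\label{weak}
\int_{\Om(t)}(\p_tu+u\cdot\nabla u)\cdot w+((u,w))+\langle g\zeta-\sigma\mathcal H(\zeta),w\cdot\cN\rangle=0\quad\text{for all }w\in V^1(\Om(t)).
\end{equation}
A solution on $(0,T)$ \emph{attains the data} $(u_\ini,\zeta_\ini)$ if, as $t\to0$, $\zeta(t)\to\zeta_\ini$ in $H^1(I)$ and $1_{\Om(t)}u(t)\to1_{\Om_{\zeta_\ini}}u_\ini$ in $L^2(\mathbb R^2)$.
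\end{definition}

The pressure is the Lagrange multiplier in \eqref{weak}; it lies in $H^s(\Om(t))$. By interpolation an $s$-regular solution is continuous in time. Hence the bounds on $u$ and $\zeta$, and the contact law, hold at every time of the interval.

\subsection{Main Theorem}

Let $\cM=L^\infty(I)\cap H^{1/2}(I)$. Let $\cY$ consist of those $\phi\in\cM$ for which there are (necessarily unique) numbers $\phi(\pm\ell)$ such that
\[
\|\phi\|_\cY:=\|\phi\|_{\cM}+\sum_\pm\Big(\int_I\frac{|\phi(x)-\phi(\pm\ell)|^2}{|x\mp\ell|}\,dx\Big)^{1/2}<\infty .
\]
The critical space of surfaces is $\cZ=\{\eta:\eta'\in\cY\}$, with $\|\eta\|_\cZ=\|\eta\|_{L^\infty}+\|\eta'\|_\cY$. It contains $H^m(I)$ for every $m>3/2$. We measure the distance to equilibrium by
\[
\mathfrak N(u,\zeta)=\|u\|_{H^1(\Om_\zeta)}+\|\zeta-\zeta_0\|_\cZ .
\]
The leading parts of $\mathfrak N$ are invariant under $(u,\zeta)\mapsto(u(\omega y,\omega t),\omega^{-1}\zeta(\omega y_1,\omega t))$. This scaling preserves the balance of viscous and capillary forces, the kinematic condition and the contact law.

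\begin{theorem}\label{thm:main}
For every sufficiently small $s>0$ there are $\delta_0,c,C>0$ with the following property. Suppose that $\zeta_\ini\in\cZ$, $\int_I(\zeta_\ini-\zeta_0)=0$, $u_\ini\in V^1(\Om_{\zeta_\ini})$ and $\mathfrak N(u_\ini,\zeta_\ini)\le\delta_0$. Then there is an $s$-regular solution on $(0,\infty)$ that attains these data. With $\hat t=\min\{t,1\}$, it satisfies for a.e.\ $t>0$
\begin{equation}\label{main-est}
\mathfrak N(u,\zeta)+\hat t^{\,s}\big(\|u\|_{H^{1+s}}+\|\zeta-\zeta_0\|_{H^{3/2+s}}\big)+\hat t^{\,1/2}\|\p_tu\|_{L^2}\le Ce^{-ct}\,\mathfrak N(u_\ini,\zeta_\ini).
\end{equation}
It is the only $s$-regular solution that attains the data and has $\liminf_{t\to0}\mathfrak N(u(t),\zeta(t))\le C\delta_0$.
\end{theorem}

Smallness is not needed for local solvability.

\begin{theorem}\label{thm:large}
Let $m>3/2$, let $\zeta_\ini\in H^m(I)$ be positive on $\bar I$, and let $u_\ini\in V^1(\Om_{\zeta_\ini})$. For some $s,T>0$ there is an $s$-regular solution on $(0,T)$ such that, as $t\to0$,
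\begin{equation}\label{cont}
\zeta(t)\to\zeta_\ini\ \text{ in }\cZ,\qquad 1_{\Om(t)}(u,\nabla u)\to1_{\Om_{\zeta_\ini}}(u_\ini,\nabla u_\ini)\ \text{ in }L^2(\mathbb R^2).
\end{equation}
Any two such solutions, possibly with different $s$, agree wherever both are defined.
\end{theorem}

Both statements fail below $H^1$.

\begin{theorem}\label{thm:non}
There is a field $u_\sharp\in\bigcap_{1/2<r<1}V^r(\Om_{\zeta_0})$, smooth away from one contact point, with the following property. For no $\epsilon,s,T>0$ does an $s$-regular solution on $(0,T)$ with $\zeta'\in L^\infty(I\times(0,T))$ attain the data $(\epsilon u_\sharp,\zeta_0)$.
\end{theorem}

\begin{remark}
For $m\le3/2$ the space $H^m(I)$ contains non-Lipschitz functions. Hence all data in $H^r\times H^m$ generate a local solution with bounded slope \emph{if and only if} $r\ge1$ and $m>3/2$.
\end{remark}

\begin{remark}
With $q=2/(2-\varepsilon)$ one has $W^{2,q}(\Om_\zeta)\subset H^{1+\varepsilon}$ and $W^{3-1/q,q}(I)\subset H^{3/2+\varepsilon}$. The small data of \cite{GTWYZ} are therefore covered by Theorem \ref{thm:main}, and by uniqueness the solutions found there are the ones found here. We do not reprove the decay of the higher-order energy of \cite{GTWYZ}, which is not finite for our data. We also leave open the cases of surfaces that are merely Lipschitz, and of large surfaces that are merely in $\cZ$.
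\end{remark}

\subsection{Methodology}

We do not differentiate the system in time, and we use no expansion at the corners.

\topic{Points have zero capacity}
The dissipation controls $u$ in $H^1$ and, separately, the two contact velocities. The value of a field at a corner can be changed by one unit at an $H^1$ cost of $|\log\rho|^{-1/2}$, using only lengths between $\rho$ and $\rho^{1/2}$. This exactly offsets the logarithmic growth of a smoothed $H^1$ function. It removes the compatibility condition, and it also yields the bound on the contact slope that puts the surface in $\cZ$.

\topic{A moving parametrization}
An $H^1$ velocity may be unbounded, so the transport term $u_1\p_1\zeta$ is not a perturbation. We let the parameter of the surface move horizontally by an amount $b$ solving $\p_tb+(-\p_1^2)^{1/2}b=u_1$. The velocity then enters the principal nonlinear terms only through its derivatives and its two corner values. Choosing the tangential motion to improve an equation is an idea of \cite[DeTurck]{DT} and \cite[Hou-Lowengrub-Shelley]{HLS}. We prove uniqueness independently of this choice.

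\topic{Norms with a parameter}
The velocity relaxes on the length $t^{1/2}$ and the surface on the length $t$. We encode both in norms that depend on a parameter $\rho$, which is $1/|\lambda|$ in the resolvent problem and is a time or a time increment in the evolution. The resulting spaces are a variant of the weighted H\"older spaces of \cite[Lunardi]{Lu}; compare \cite[Chen-Hu-Nguyen]{CHN} for critical problems without contact points. Only a small gain of elliptic regularity is needed, and it is available for every angle.

\topic{Global bounds}
As in \cite{GT18,GT24}, we test the equations with a field built from the surface. This gives exponential decay of the physical energy, and interpolation with the local smoothing estimate closes the argument.

\section{Functional Settings and Basic Estimates}

\subsection{Constants and Sobolev Norms}

In Sections 2--5 we fix a positive reference surface $\zeta_*\in H^{3/2+s_1}(I)$, with $0<s_1\le1/8$, and an exponent $0<s\le s_1/2$. We write $\Om=\Om_{\zeta_*}$, $\p\Om=\bar\Sigma\cup\Sigma_w$, $V^r=V^r(\Om)$ and $V^{-r}=(V^r)^*$. The constants $C$, and those implicit in $\ls$, depend only on the physical parameters, $\zeta_*$ and $s$. The norm of $H^r(\Om)$ or $H^r(I)$ is $\|\cdot\|_r$. Traces on $\Sigma$ are regarded as functions on $I$, and
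\[
\cN_*=(-\zeta_*',1),\qquad v_N=v|_\Sigma\cdot\cN_* .
\]
For $v\in V^r$ the function $v_N$ has mean zero.

Let $H^r_{\cos}$ and $H^r_{\sin}$ be the Hilbert scales of cosine and sine series on $I$, and let $\Lambda=(-\p_1^2)^{1/2}$ act on sine series. For $0\le r<3/2$ we have $H^r_{\cos}=H^r(I)$, and $H^{-r}_{\cos}$ is its dual. For $1/2<r<5/2$, $H^r_{\sin}$ is the subspace of $H^r(I)$ with zero end values. If $v\in H^r(\Om)$, $1\le r<3/2$, is tangent to the wall, then $v_1|_\Sigma\in H^{r-1/2}_{\sin}$, because $v_1=0$ on the vertical walls.

We use the following standard facts (see \cite{RS} for the product rules).
\begin{itemize}
\item $\cM$ and $\cY$ are Banach algebras. So is $H^{1/2+s}(I)$ with the norm $\|\cdot\|_\cY+\rho^s\|\cdot\|_{1/2+s}$, uniformly in $\rho\in(0,1]$.
\item $\cM$ multiplies $H^r(I)$ for $|r|<1/2$, and $H^{1/2+s_1}(I)$ multiplies $H^r(I)$ for $|r|\le1/2+s_1$. Also $H^{-1/2+s_1}\cdot H^{1/2}\subset H^{-1/2+s}$.
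\item The Banach algebra $\mathfrak M\subset L^\infty(\Om)$ of multipliers of all $H^r(\Om)$, $|r|\le1/4$, contains $L^\infty\cap H^1(\Om)$. It also contains $\cM$, regarded as a space of functions of $x_1$.
\item Bi-Lipschitz changes of variable preserve $\cY$, and $H^r$ for $0\le r\le1$. By the previous item, the shear $x\mapsto(x_1,\zeta_*(x_1)-x_2)$ preserves $H^r$ for $0\le r\le1+s_1$.
\end{itemize}
Every $\phi\in\cY$ is the sum of an affine function and an element of $L^\infty\cap H^{1/2}_{\sin}$, with equivalent norms. Hence
\begin{equation}\label{deriv}
\|\phi'\|_{H^{-1/2}_{\cos}}\ls\|\phi\|_\cY,\qquad \|\phi'\|_{-1/2+s}\ls\|\phi\|_{1/2+s}.
\end{equation}
For $0<\rho\le1/2$ we have
\begin{align}
\|\phi\|_{L^\infty}&\ls|\log\rho|^{1/2}\|\phi\|_{1/2}+\rho^s\|\phi\|_{1/2+s},\label{log}\\
\|\phi\|_\cM&\ls\rho^{-1/2}\|\phi\|_0+\rho^s\|\phi\|_{1/2+s},\label{Mint}\\
\|\phi\|_\cY&\ls\rho^{-1/2}\|\phi\|_0+\rho^s\|\phi\|_{1/2+s}+|\log\rho|^{1/2}\textstyle\sum_\pm|\phi(\pm\ell)|.\label{Yint}
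\end{align}
The first two follow by splitting the cosine series at frequency $1/\rho$. For the third, split the Hardy integrals at distance $\rho$ from the ends and use $H^{1/2+s}\subset C^{0,s}$.

Fix an even mollifier $\varphi$, and a smooth $\chi$ that equals $0$ below $\frac14\min\zeta_*$ and $1$ above $\frac12\min\zeta_*$. We extend a function $q$ on $I$ to $\Om$ by
\[
\bar q(x)=\chi(x_2)\,(\varphi_\varrho*q^e)(x_1),\qquad \varrho=\zeta_*(x_1)-x_2 ,
\]
where $\varphi_\varrho=\varrho^{-1}\varphi(\cdot/\varrho)$ and $q^e$ is a fixed Hestenes reflection of $q$. In the variables $(x_1,\varrho)$ the convolution gains half a derivative and preserves Lipschitz bounds. Undoing the shear, we get for $-1/2\le r\le1/2+s_1$
\begin{equation}\label{ext}
\|\bar q\|_{r+1/2}\ls\|q\|_{H^r_{\cos}},\qquad \|\nabla\bar q\|_{L^3}\ls\|q\|_{5/6},\qquad \|\nabla\bar q\|_{\mathfrak M}\ls\|q\|_{L^\infty}+\|q'\|_\cM .
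\end{equation}
For horizontal displacements, which vanish at $\pm\ell$, we take the odd periodic extension as $q^e$. Then $\bar q=0$ on $\Sigma_w$, and \eqref{ext} holds with $H^r_{\sin}$ in place of $H^r_{\cos}$.

\subsection{Divergence-Free Fields}

We recall Bogovski\u\i's operator \cite{GHH,CM}. For a bounded connected Lipschitz domain $D$ there is a linear operator $\mathcal B_D$ with $\dive\mathcal B_Df=f$ whenever $f$ has mean zero. It is bounded from $H^r(D)$ to $H_0^{1+r}(D)$ for $|r|<1/2$, and from $(W^{1,q'}(D))^*$ to $L^q(D)$ for $1<q<\infty$.

\begin{lemma}\label{lem:B}
There are operators $\mathcal B$, bounded from $H^r(\Om)$ to $H^{1+r}(\Om)$ for $|r|\le1/4$, and $\mathcal Q$, bounded on $L^q(\Om)^2$ for $1<q<\infty$, with the following properties. We have $\dive\mathcal Bf=f$ and $\mathcal Bf|_{\Sigma_w}=0$. Moreover $\mathcal Qz=\mathcal Bf$ whenever $\int f\phi=-\int z\cdot\nabla\phi$ for all Lipschitz $\phi$ vanishing on $\Sigma$.
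\end{lemma}
\begin{proof}
Let $\tilde\Om=\Om_{2\zeta_*}$ and $Rx=(x_1,2\zeta_*(x_1)-x_2)$. Let $\chi_1$ be a smooth function of $\varrho$ that equals $1$ on $\Sigma$ and is supported in $\varrho<\frac12\min\zeta_*$. Let $\varpi\in C_c^\infty(\tilde\Om\setminus\bar\Om)$ have integral one. Extend $f$ to $\tilde\Om$ by $-(\chi_1f)\circ R$, and subtract a multiple of $\varpi$ to obtain a function $Ef$ of mean zero. Put $\mathcal Bf=(\mathcal B_{\tilde\Om}Ef)|_\Om$. For a test function $\psi$ on $\tilde\Om$,
\[
\int_{\tilde\Om}(Ef)\psi=\int_\Om f\phi,\qquad\text{where } \phi=\tilde\psi-\chi_1\,\tilde\psi\circ R,\quad\tilde\psi=\psi-\textstyle\int\psi\varpi .
\]
This $\phi$ vanishes on $\Sigma$. Define $\mathcal Qz$ by applying $\mathcal B_{\tilde\Om}$ to the functional $\psi\mapsto-\int_\Om z\cdot\nabla\phi$ and restricting to $\Om$.
\end{proof}

\begin{lemma}\label{lem:L}
There is a linear map $\cL$ from functions of mean zero on $I$ to divergence-free tangent fields such that $(\cL q)_N=q$ and
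\[
\|\cL q\|_{1+r}\ls\|q\|_{1/2+r}\quad(|r|\le s_1),\qquad \|\cL q\|_0\ls\|q\|_{H^{-1/2}_{\cos}} .
\]
For $0<\rho\le10^{-2}$ there are $\phi^\pm=\phi^\pm_\rho\in V^{1+s_1}$ with $\phi^\pm_N(\pm\ell)=1$, $\phi^\pm_N(\mp\ell)=0$ and
\begin{equation}\label{cap}
\|\phi^\pm\|_1+\rho^{-1/2}\|\phi^\pm\|_0+\rho^s\|\phi^\pm\|_{1+s}+\rho^{1/2}\|\phi^\pm_N\|_1\ls|\log\rho|^{-1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Take $\cL q=\bar qe_2-\mathcal B_\Om\p_2\bar q$. The bounds follow from \eqref{ext}; for the last one use $\int_\Om\p_2\bar q\,\psi=\int_Iq\psi|_\Sigma-\int_\Om\bar q\,\p_2\psi$. For $j=0,1$ let
\[
q_j=c_j\sum_{\rho^{-1/2}\le n\le\rho^{-1},\ n\equiv j\ ({\rm mod}\ 2)}\frac1n\cos\frac{n\pi(x_1+\ell)}{2\ell},
\]
where $c_j\approx|\log\rho|^{-1}$ is chosen so that $q_j(-\ell)=1$. Then $q_j(\ell)=(-1)^j$ and $\|q_j\|_{1/2}^2\ls|\log\rho|^{-1}$. Put $\phi^\pm=\frac12\cL(q_0\mp q_1)$. The remaining bounds follow from the range of frequencies.
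\end{proof}

\begin{lemma}\label{lem:scale}
Let $V^0$ be the closure of $V^1$ in $L^2$. Then $V^r=[V^0,V^{1+s_1}]_{r/(1+s_1)}$ for $|r-1|\le s_1$. There are operators $\Pi_\epsilon$, $0<\epsilon\le1$, such that for $1-s_1\le r\le r'\le1+s_1$ and $v\in V^r$,
\[
\|v-\Pi_\epsilon v\|_0\ls\epsilon^r\|v\|_r,\qquad \|\Pi_\epsilon v\|_{r'}\ls\epsilon^{r-r'}\|v\|_r,\qquad \Pi_\epsilon v\to v\text{ in }V^r\text{ as }\epsilon\to0 .
\]
\end{lemma}
\begin{proof}
The wall normal is $C^1$, so it is the trace of a field $n\in H^{1+s_1}(\Om)$. This field multiplies $H^r$ for $0\le r\le1+s_1$. Map $v$ to the pair $(f,v)$, where $f$ is the extension of $v\cdot n$ to $\tilde\Om$ by $(\chi_1v\cdot n)\circ R$. A left inverse is
\[
(f,z)\mapsto({\rm Id}-\mathcal Q)\big(fn+z-(z\cdot n)n\big).
\]
By Lemma \ref{lem:B}, these maps exhibit $V^r$ as a retract of $H^r_0(\tilde\Om)\times H^r(\Om)^2$, both for $r=0$ and for $|r-1|\le s_1$. The latter spaces interpolate on Lipschitz domains \cite[Section 2]{JK}, and hence so do the $V^r$. Thus $V^r$ is the domain of the $r$-th power of a positive self-adjoint operator on $V^0$. Let $\Pi_\epsilon$ be its spectral projection for $[0,1/\epsilon]$.
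\end{proof}

\subsection{Elliptic Estimates}

\begin{lemma}\label{lem:ell}
There is $s_0=s_0(\zeta_*)\in(0,s_1/2]$ such that the following holds for $s\le s_0$. Let $v\in V^1$, $v_N\in H^{1/2+s}$ and $\mathcal G\in V^{-1+s}$. If $((v,w))=\langle\mathcal G,w\rangle$ for all $w\in V^1$ with $w_N=0$, then $v\in V^{1+s}$ and
\[
\|v\|_{1+s}\ls\|\mathcal G\|_{V^{-1+s}}+\|v_N\|_{1/2+s}.
\]
\end{lemma}
\begin{proof}
The spaces $V_0^r=\{v\in V^r:v_N=0\}$, $|r-1|\le s_1$, are the ranges of the projection $v\mapsto v-\cL v_N$. They therefore form a complex interpolation scale. The form $((\cdot,\cdot))$ defines a bounded map $V_0^{1+r}\to(V_0^{1-r})^*$ for $|r|\le s_1$. It is invertible for $r=0$, by Korn's inequality \cite{N} and $\beta>0$. By \v Sne\u\i berg's theorem \cite{Sn}, an operator bounded between two complex interpolation scales is invertible on an open set of interior parameters. So the map is invertible for $|r|\le s_0$. Apply this to $v-\cL v_N$, using uniqueness in $V_0^1$.
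\end{proof}

From now on $s\le s_0$.

\section{Preliminaries for the Linear System}

\subsection{The System and Its Norms}

Define
\[
\fa=\sigma(1+|\zeta_*'|^2)^{-3/2},\qquad c_\pm=\mathscr V\big(\jg\mp\sigma\tv_2(\zeta_*'(\pm\ell))\big),\qquad\kappa_\pm=\mathscr W'(c_\pm)>0 .
\]
The unknown is $U=(v,\eta,b)\in V^{1+s}\times H^{3/2+s}(I)\times H^{3/2+s}_{\sin}$, and the system is
\begin{equation}\label{lin}
\left\{\begin{aligned}
&\p_t(v+F^3,w)_{L^2}+((v,w))-\langle(\fa\eta')',w_N\rangle=\langle F^1+F^2,w\rangle\quad\text{for all }w\in V^1,\\
&\p_t\eta=v_N+F^4,\qquad \p_tb+\Lambda b=v_1|_\Sigma+F^5,\\
&\kappa_\pm v_N\pm\fa\eta'=F^6_\pm\quad\text{at }x_1=\pm\ell .
\end{aligned}\right.
\end{equation}
The forcing $F=(F^1,\dots,F^6_\pm)$ takes values in $V^{-1+s}\times V^{-1+s}\times L^2\times H^{1/2+s}\times H^{1/2+s}_{\sin}\times\mathbb C^2$. For $0<\rho\le1$ put
\begin{align*}
|U|_\crit&=\|v\|_1+\textstyle\sum_\pm|v_N(\pm\ell)|+\|\eta\|_\cZ+\|b'\|_\cM+\|\Lambda b\|_\cM,\\
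|U|_\rho&=|U|_\crit+\rho^s\big(\|v\|_{1+s}+\|\eta\|_{3/2+s}+\|b\|_{3/2+s}\big),\\
|U|^\flat_\rho&=\rho^{-1/2}\|v\|_0+\rho^{-2/3}\big(\|\eta\|_{5/6}+\|b\|_{5/6}\big),\\
|F|_\rho&=\|F^1\|_{V^{-1}}+\rho^s\|F^1\|_{V^{-1+s}}+\rho^{s/2}\|F^2\|_{V^{-1+s}}+\rho^{-1/2}\|F^3\|_0\\
&\quad+\rho^s\big(\|F^4\|_{1/2+s}+\|F^5\|_{1/2+s}\big)+\textstyle\sum_\pm|F^6_\pm| .
\end{align*}

\subsection{Resolvent Estimates}

\begin{theorem}\label{thm:res}
There are $\lambda_0\ge100$ and $\vartheta_0>\pi/2$ with the following property. For $\lambda$ in
\[
\mathbb S=\{|\lambda|\ge\lambda_0,\ |\arg\lambda|\le\vartheta_0\},
\]
the system \eqref{lin} with $\p_t$ replaced by $\lambda$ has a unique solution. It is holomorphic in $\lambda$, and with $\rho=1/|\lambda|$ it satisfies
\[
|U|_\rho+|U|_\rho^\flat\ls|F|_\rho .
\]
\end{theorem}
\begin{proof}
Write $\fF=|F|_\rho$. For a function $q$ on $I$, let $q_<$ and $q_>$ be the parts of its cosine series with $n\le1/\rho$ and $n>1/\rho$.

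\step{Step 1 -- Variational Formulation}
Let $\mathbb W=\{w\in V^1:w_N\in H^1\}$ and $[p,q]_\ell=\sum_\pm\kappa_\pm(p\bar q)(\pm\ell)$; in this proof a bar denotes conjugation. Define
\begin{gather*}
\|w\|_{\mathbb W}^2=\|w\|_1^2+\rho^{-1}\|w\|_0^2+\rho\|w_N'\|_0^2+[w_N,w_N]_\ell,\\
B_\lambda(z,w)=\lambda(z,w)_{L^2}+((z,w))+[z_N,w_N]_\ell+\lambda^{-1}\int_I\fa z_N'\bar w_N' .
\end{gather*}
Put $k=F^4$ and $z=v+\cL k_>$, so that $\lambda\eta=z_N+k_<$. Integrating by parts and using the last line of \eqref{lin}, we see that any solution has $z\in\mathbb W$ and, for all $w\in\mathbb W$,
\begin{equation}\label{var}
\begin{aligned}
B_\lambda(z,w)={}&\langle F^1+F^2,w\rangle-\lambda(F^3-\cL k_>,w)_{L^2}+((\cL k_>,w))+[k_>,w_N]_\ell\\
&-\lambda^{-1}\int_I\fa k_<'\bar w_N'+\sum_\pm F^6_\pm\bar w_N(\pm\ell).
\end{aligned}
\end{equation}
By Lemma \ref{lem:L},
\[
\|\cL k_>\|_1+\rho^{-1/2}\|\cL k_>\|_0+\|k_>\|_{L^\infty}+\rho^{1/2}\|k_<\|_1\ls\rho^s\|k\|_{1/2+s}.
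\]
Also
\begin{equation}\label{F2}
\|w\|_{1-s}\ls\rho^{s/2}\big(\|w\|_1+\rho^{-1/2}\|w\|_0\big).
\end{equation}
So the right side of \eqref{var} is at most $C\fF\|w\|_{\mathbb W}$ in modulus.

\step{Step 2 -- Energy Estimates}
Given $z\in\mathbb W$, let $M=\|B_\lambda(z,\cdot)\|_{\mathbb W^*}$ and $\vartheta=\arg\lambda$. Then $B_\lambda(z,z)=e^{i\vartheta}a_1+a_2+e^{-i\vartheta}a_3$, where
\[
a_1=\rho^{-1}\|z\|_0^2,\qquad a_2=((z,z))+[z_N,z_N]_\ell,\qquad a_3=\rho\int_I\fa|z_N'|^2 .
\]
Taking real and imaginary parts,
\begin{equation}\label{reim}
a_2+(a_1+a_3)\cos\vartheta\le M\|z\|_{\mathbb W},\qquad |a_1-a_3|\,|\sin\vartheta|\le M\|z\|_{\mathbb W}.
\end{equation}
The terms $a_1$ and $a_3$ may cancel, so we need a second test function. Let $q=z_N$ and $a_4=\rho\|q_>'\|_0^2$. We have $\rho\|q_<'\|_0^2\ls\|q\|_{1/2}^2\ls a_2$. The field $w=\cL q_>$ satisfies $\|w\|_{\mathbb W}\ls a_4^{1/2}$ and $\|w\|_0\ls\rho a_4^{1/2}$. Testing with it gives $a_4\ls a_4^{1/2}(M+a_2^{1/2}+\rho^{1/2}a_1^{1/2})$. Hence
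\begin{equation}\label{a3}
a_3\ls M^2+a_2+\rho a_1 .
\end{equation}
If $|\vartheta|\le\pi/4$, the first inequality in \eqref{reim} gives $\|z\|_{\mathbb W}\ls M$. Otherwise, the second inequality and \eqref{a3} give $a_1+a_3\ls M^2+M\|z\|_{\mathbb W}+a_2$ for small $\rho$. Insert this in the first inequality. If $\vartheta_0$ is close to $\pi/2$, we again get $\|z\|_{\mathbb W}\ls M$.

The adjoint form is $B_{\bar\lambda}$, so \eqref{var} has a unique solution, and $\|z\|_{\mathbb W}\ls\fF$. Define $v$ and $\eta$ from $z$ as in Step 1. Interpolating $z_N$ between $H^{1/2}$ and $H^1$, we obtain
\begin{equation}\label{low}
\|v\|_1+\rho^{-1/2}\|v\|_0+\sum_\pm|v_N(\pm\ell)|+\rho^s\|v_N\|_{1/2+s}+\rho^{-1/2}\|\eta\|_1+\rho^{s-1}\|\eta\|_{1/2+s}\ls\fF .
\end{equation}

\step{Step 3 -- Regularity and the Contact Law}
Let $\mathcal G=F^1+F^2-\lambda(v+F^3)\in V^{-1+s}$. Lemma \ref{lem:ell} gives $\|v\|_{1+s}\ls\|\mathcal G\|_{V^{-1+s}}+\rho^{-s}\fF$. Next let $q\in H^1(I)$, and test \eqref{var} with the lift by $\cL$ of $q$ minus its mean. This gives
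\[
\Big|\int_I\fa\eta'\bar q'+\sum_\pm\big(\kappa_\pm v_N(\pm\ell)-F^6_\pm\big)\bar q(\pm\ell)\Big|\ls\big(\|\mathcal G\|_{V^{-1+s}}+\rho^{-s}\fF\big)\|q\|_{1/2-s}.
\]
Taking $q\in C_c^\infty(I)$ shows that $(\fa\eta')'\in H^{-1/2+s}$. Point values are not continuous on $H^{1/2-s}$, so an integration by parts now yields the last line of \eqref{lin}. The first line follows for $w\in\mathbb W$, and then for $w\in V^1$ by density. We have also shown that
\begin{equation}\label{high}
\|v\|_{1+s}+\|\eta\|_{3/2+s}\ls\rho^{-s}\fF+\|\lambda(v+F^3)\|_{V^{-1+s}}<\infty .
\end{equation}

\step{Step 4 -- The Slope at the Contact Points}
Test the first line of \eqref{lin} with $\phi^\pm$ and integrate by parts:
\[
\mp(\fa\eta')(\pm\ell)=\langle\mathcal G,\phi^\pm\rangle-((v,\phi^\pm))-\int_I\fa\eta'(\phi^\pm_N)' .
\]
By \eqref{cap}, \eqref{F2} and \eqref{low}, $|\eta'(\pm\ell)|\ls|\log\rho|^{-1/2}\fF$. This cancels the logarithm in \eqref{Yint}, and therefore
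\begin{equation}\label{Zb}
\|\eta\|_\cZ\ls\fF+\rho^s\|\eta\|_{3/2+s}.
\end{equation}

\step{Step 5 -- Synthesis}
By the equation, \eqref{deriv} and \eqref{Zb}, the norm of $\lambda(v+F^3)$ in $V^{-1}$ is $\ls\rho^{-s/2}\fF+\rho^s\|\eta\|_{3/2+s}$. Its norm in $L^2$ is $\ls\rho^{-1/2}\fF$. Split a test field $w\in V^{1-s}$ as $\Pi_\epsilon w+(w-\Pi_\epsilon w)$ with $\epsilon=\rho^{1/2}$. This gives
\[
\|\lambda(v+F^3)\|_{V^{-1+s}}\ls\rho^{-s}\fF+\rho^{s/2}\|\eta\|_{3/2+s}.
\]
For large $\lambda_0$ the last term is absorbed in \eqref{high}. The bounds on $v$ and $\eta$ follow, using interpolation for $\|\eta\|_{5/6}$.

Finally, $b=(\lambda+\Lambda)^{-1}(v_1|_\Sigma+F^5)$ satisfies $\|b\|_{3/2+s}+\rho^{-1}\|b\|_{1/2+s}\ls\rho^{-s}\fF$. Interpolation and \eqref{Mint} give the remaining bounds on $b$. The solution operator is the inverse of an affine function of $\lambda$, so it is holomorphic.
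\end{proof}

\section{Construction of Solutions to the Linear System}

\subsection{A Multiplier Lemma}

A family of norms $|\cdot|_\rho$, $0<\rho\le1$, on a Banach space is \emph{admissible} if
\begin{equation}\label{adm}
(\rho'/\rho)^{2/3}|y|_{\rho'}\le|y|_\rho\le(\rho/\rho')^s|y|_{\rho'}\qquad\text{for }\rho'\le\rho .
\end{equation}
The three families of Section 3 are admissible. Let $\alpha=2s$, so that $s<\alpha<1/3$. For a function $y$ on $(0,T]$, write $\Delta_hy(t)=y(t)-y(t-h)$ and
\[
\|y\|_\cC=\sup_{0<t\le T}|y(t)|_t+\sup_{0<2h\le t\le T}(t/h)^\alpha|\Delta_hy(t)|_h .
\]

\begin{lemma}\label{lem:mult}
Let $m(\lambda)$, $\lambda\in\mathbb S$, be a holomorphic family of operators between two spaces with admissible norms, such that $|m(\lambda)y|_{1/|\lambda|}\le|y|_{1/|\lambda|}$. Let $m(\p_t)$ be the causal operator with Laplace symbol $m$. Then $\|m(\p_t)y\|_\cC\ls\|y\|_\cC$, uniformly in $T\le1/\lambda_0$.
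\end{lemma}
\begin{proof}
Let $K(t)=\frac1{2\pi i}\int e^{\lambda t}m(\lambda)\lambda^{-1}d\lambda$. The contour consists of the arc $|\lambda|=1/t$ in $\mathbb S$ and the two outgoing rays $\arg\lambda=\pm\vartheta_0$. By \eqref{adm}, changing from the parameter $1/|\lambda|$ to $t$ costs a power of $t|\lambda|$. Hence $|K^{(j)}(t)y|_t\ls t^{-j}|y|_t$ for $j=0,1,2$. The function $z=m(\p_t)y=\p_t(K*y)$ is given by
\[
z(t)=K(t)y(t)-\int_0^tK'(\tau)\Delta_\tau y(t)\,d\tau .
\]
Let $\|y\|_\cC=1$. Then $|\Delta_\tau y(t)|_\tau\ls\psi(\tau/t)$, where $\psi(x)=x^\alpha(1-x)^{-s}$. Since $\alpha>s$,
\[
|z(t)|_t\ls1+\int_0^t(t/\tau)^s\psi(\tau/t)\frac{d\tau}\tau\ls1 .
\]
This also controls the increments with $t/4\le h\le t/2$. For $h\le t/4$ we have the identity
\begin{align*}
\Delta_hz(t)={}&K(h)\Delta_hy(t)+\big(K(t)-K(t-h)\big)y(t)-\int_0^{2h}K'(\tau)\Delta_\tau y(t)\,d\tau\\
&+\int_0^hK'(\tau)\Delta_\tau y(t-h)\,d\tau-\int_{2h}^t\big(K'(\tau)-K'(\tau-h)\big)\Delta_\tau y(t)\,d\tau .
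\end{align*}
In the norm $|\cdot|_h$, these terms are bounded by a constant times
\[
\Big(\frac ht\Big)^\alpha+\Big(\frac ht\Big)^{1/3}+\int_0^{2h}\Big(\frac h\tau\Big)^s\Big(\frac\tau t\Big)^\alpha\frac{d\tau}\tau+\int_{2h}^t\Big(\frac h\tau\Big)^{1/3}\psi\Big(\frac\tau t\Big)\frac{d\tau}\tau\ls\Big(\frac ht\Big)^\alpha. \qedhere
\]
\end{proof}

\subsection{Solutions with Critical Initial Data}

Let $\X$ be the Banach space of functions $U$ on $(0,T]$ for which
\[
\|U\|_\X=\sup_{0<t\le T}|U(t)|_t+\sup_{0<2h\le t\le T}(t/h)^\alpha\big(|\Delta_hU(t)|_h+|\Delta_hU(t)|_h^\flat\big)<\infty .
\]
Summing over dyadic times shows that $U(0)$ exists in $L^2\times H^{5/6}\times H^{5/6}$, and that
\begin{equation}\label{U0}
|U(t)-U(0)|_t^\flat\ls\|U\|_\X .
\end{equation}

\begin{theorem}\label{thm:lin}
Let $T\le1/\lambda_0$, $\|F\|_\cC<\infty$, $v_0\in V^1$ and $\eta_0\in\cZ$. Then \eqref{lin} has a unique solution $U\in\X$ with $U(0)=U_0:=(v_0,\eta_0,0)$. Uniformly in $T$,
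\[
\|U\|_\X\ls\|v_0\|_1+\|\eta_0\|_\cZ+\|F\|_\cC .
\]
\end{theorem}
\begin{proof}
If $U_0=0$, existence and the estimate follow from Theorem \ref{thm:res} and Lemma \ref{lem:mult}. So let $F=0$ and $\|v_0\|_1+\|\eta_0\|_\cZ=1$.

\step{Step 1 -- Approximation of the Data}
We construct $U^\rho=(v^\rho,\eta^\rho,0)$ such that
\begin{equation}\label{appr}
|U^\rho|_\rho+|U^\rho-U_0|_\rho^\flat+\rho^{s-1}\|\eta^\rho-\eta_0\|_{1/2+s}\ls1 .
\end{equation}
Let $p$ be a quadratic polynomial with $p'(\pm\ell)=\eta_0'(\pm\ell)$ and $p(0)=0$, so that $\eta_0-p\in H^{3/2}_{\cos}$. Let $\eta^\rho-p$ be its Neumann heat evolution at time $\rho^2$. The derivative evolves by the Dirichlet heat semigroup, which contracts both $L^\infty$ and $H^{1/2}_{\sin}$. This gives the bounds on $\eta^\rho$.

Let $z=\Pi_{\sqrt\rho}v_0$. By \eqref{log}, $|z_N(\pm\ell)|\ls|\log\rho|^{1/2}$. Put $v^\rho=z-\sum_\pm z_N(\pm\ell)\phi^\pm_\rho$. Then $v_N^\rho(\pm\ell)=0$, and the other bounds follow from Lemma \ref{lem:scale} and \eqref{cap}.

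\step{Step 2 -- Existence}
Let $U_\lambda$ solve the resolvent system with $F^3=-v_0$, $F^4=\lambda\eta_0$ and no other forcing. The Laplace transform of the desired solution is $U_\lambda/\lambda$. With $\rho=1/|\lambda|$, the difference $U_\lambda-U^\rho$ solves the resolvent system with $F^2=0$ and
\begin{gather*}
\langle F^1,w\rangle=\langle(\fa(\eta^\rho)')',w_N\rangle-((v^\rho,w)),\qquad F^3=v^\rho-v_0,\\
F^4=v_N^\rho+\lambda(\eta_0-\eta^\rho),\qquad F^5=v_1^\rho|_\Sigma,\qquad F^6_\pm=\mp(\fa(\eta^\rho)')(\pm\ell).
\end{gather*}
By \eqref{appr} and \eqref{deriv}, this forcing has $|F|_\rho\ls1$. Hence $|U_\lambda|_\rho+|U_\lambda-U_0|^\flat_\rho\ls1$. Apply Lemma \ref{lem:mult} to the constant function $1$, once with $m=U_\lambda$ and the norms $|\cdot|_\rho$, and once with $m=U_\lambda-U_0$ and the norms $|\cdot|^\flat_\rho$. We obtain a solution with $\|U\|_\X\ls1$ and $U(0)=U_0$.

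\step{Step 3 -- Uniqueness}
Suppose $F=0$ and $U_0=0$. For $t>0$ we have $\p_tv\in V^{-1}$ and $\p_t\eta\in H^{1/2+s}$, with locally bounded norms. Testing with $v$ gives
\[
\frac12\frac d{dt}\Big(\|v\|_0^2+\int_I\fa|\eta'|^2\Big)+((v,v))+[v_N,v_N]_\ell=0 .
\]
By \eqref{U0} and interpolation, the quantity in parentheses tends to $0$ as $t\to0$. Thus $v=0$ and $\eta'=0$. The remaining equations give $\eta=b=0$.
\end{proof}

\section{Local Well-Posedness of the Nonlinear System}

Fix $v_*\in V^{1+s_1}$ with $(v_*)_N(\pm\ell)=c_\pm$. Constants written $C_*$ may depend on $\|v_*\|_{1+s}$. All other constants are independent of $v_*$.

\subsection{Change of Variables}

Given $U=(v,\eta,b)$ with $|U|_\crit$ small, define
\begin{equation}\label{geom}
\theta=\zeta_*'+\eta',\qquad \xi=\eta+\int_{-\ell}^{x_1}\theta b',\qquad X=(b,\xi),\qquad \Phi(x)=x+\bar X(x).
\end{equation}
The curve $x_1\mapsto(x_1+b,\zeta_*+\xi)$ has derivative $(1+b')(1,\theta)$. It is therefore the graph of a function $\zeta$ with $\zeta'(x_1+b)=\theta$. By \eqref{ext}, $\|\nabla\bar X\|_{\mathfrak M}\ls|U|_\crit$. Hence $\Phi$ is a bi-Lipschitz map of $\Om$ onto $\Om_\zeta$. It slides the vertical walls along themselves and fixes the rest of the wall. Put
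\[
J=\det\nabla\Phi,\qquad\mathcal A=(\nabla\Phi)^{-T},\qquad\mathcal R=J\mathcal A^T-{\rm Id},\qquad \cT=({\rm Id}+\mathcal Q\mathcal R)^{-1}.
\]
The matrix $\mathcal R$ is linear in $X$. For a tangent field $z$, Piola's identity and Lemma \ref{lem:B} give $\mathcal Q\mathcal Rz=\mathcal B(\mathcal R_{ji}\p_jz_i)$. So $\mathcal Q\mathcal R$ has norm $\ls|U|_\crit$ on the tangent fields in $H^{1+r}$, $|r|\le s_1$, and on $L^q$, $6/5\le q\le6$. On all these spaces $\cT$ is given by a Neumann series.

The map $w\mapsto(\cT w)\circ\Phi^{-1}$ is an isomorphism of $V^1$ onto $V^1(\Om_\zeta)$. Moreover $\cT w=w$ on $\Sigma_w$, and also at the corners if $w\in V^{1+s}$. We say that $U$ \emph{generates} the pair $(u,\zeta)$, where
\[
u=\bu\circ\Phi^{-1},\qquad \bu=\cT(v_*+v).
\]

Let $\nabla_{\mathcal A}=\mathcal A\nabla$, and let $((\cdot,\cdot))_X$ be the pull-back by $\Phi$ of the form $((\cdot,\cdot))$ on $\Om_\zeta$. Define an operator $G$ on $L^2$ by $(Gz,w)_{L^2}=\int_\Om J\,\cT z\cdot\cT w$. Put
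\[
\dot X=\bu|_\Sigma-(1,\theta)\Lambda b ,
\]
and let $\dot J$, $\dot{\mathcal R}$ and $\dot\cT=-\cT\mathcal Q\dot{\mathcal R}\cT$ be the derivatives of $J$, $\mathcal R$ and $\cT$ with respect to $X$ in the direction $\dot X$. Finally, set
\begin{align*}
\mathcal I(w)={}&\int_\Om J\big((\bu-\overline{\dot X})\cdot\nabla_{\mathcal A}\bu\big)\cdot\cT w-\int_\Om\bu\cdot(\dot J\cT w+J\dot\cT w)\\
&+\int_Ig(\zeta_*+\xi)(1+b')(-\theta,1)\cdot\cT w .
\end{align*}
The system we solve is
\begin{equation}\label{geo}
\left\{\begin{aligned}
&\p_t(G(v_*+v),w)_{L^2}+\mathcal I(w)+((\bu,\cT w))_X-\sigma\langle\tv(\theta)',\cT w\rangle=0\quad\text{for all }w\in V^1,\\
&\p_t\eta=\bu_2(-\ell)+\int_{-\ell}^{x_1}\frac{\bu_2'-\theta\bu_1'-\theta'\Lambda b}{1+b'},\qquad\p_tb+\Lambda b=\bu_1\quad\text{on }\Sigma,\\
&\mathscr W(\bu_2)=\jg\mp\sigma\tv_2(\theta)\quad\text{at }x_1=\pm\ell .
\end{aligned}\right.
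\end{equation}

Let us compare \eqref{geo} with \eqref{NS}, assuming the equation for $b$. Differentiating $\zeta_*'+\xi'=(1+b')\theta$ in time gives
\[
(\p_t\xi-\dot X_2)'=(1+b')\p_t\eta'-(\bu_2'-\theta\bu_1'-\theta'\Lambda b)\quad\text{in }H^{-1/2+s}.
\]
At $-\ell$ we have $\xi=\eta$ and $\Lambda b=0$. So the equation for $\eta$ is equivalent to $\p_tX=\dot X$. Since $(\p_t\zeta)(x_1+b)=\p_t\xi-\theta\p_tb$, this in turn is equivalent to $\p_t\zeta=u\cdot\cN$. The last line of \eqref{geo} is then the contact law. If also $\p_tv\in L^\infty_{\rm loc}L^2$, then
\begin{equation}\label{euler}
(\p_tu)\circ\Phi=\cT\p_tv+\dot\cT(v_*+v)-\overline{\dot X}\cdot\nabla_{\mathcal A}\bu ,
\end{equation}
and the first line of \eqref{geo} is \eqref{weak} with the test field $(\cT w)\circ\Phi^{-1}$.

At the initial time we take $b=0$. A pair $(u,\zeta)$ with $\|\zeta-\zeta_*\|_\cZ$ small is generated by exactly one triple $(v_0,\eta_0,0)$, in which $\eta_0=\zeta-\zeta_*$. We write
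\[
\mathsf d(u,\zeta)=\|v_0\|_1+\|\eta_0\|_\cZ .
\]

\subsection{Forcing Term Estimates}

Let $\Gamma(U)=(G-{\rm Id})(v_*+v)$. The system \eqref{geo} is \eqref{lin} with the following forcing $F=F(U)$, in which $F^4=F^4_1+F^4_2$ and $F^5=F^5_1+F^5_2$:
\begin{align*}
\langle F^1,w\rangle&=((v,w))-((\cT v,\cT w))_X+\sigma\langle(\tv(\theta)-\tv(\zeta_*'))',\cT w\rangle-\langle(\fa\eta'\cN_*)',w\rangle,\\
\langle F^2,w\rangle&=-\mathcal I(w)-((\cT v_*,\cT w))_X+\sigma\langle\tv(\zeta_*')',\cT w\rangle-\langle\fa\eta'\zeta_*'',w_1\rangle,\\
F^3(t)&=\Gamma(U(t))-\lim_{t'\to0}\Gamma(U(t')),\\
F^4_1&=\int_{-\ell}^{x_1}\Big[\frac{(\cT v)_2'-\theta(\cT v)_1'-\eta''\Lambda b}{1+b'}-\cN_*\cdot v'\Big],\qquad F^5_1=(\cT v-v)_1,\\
F^4_2&=c_-+\int_{-\ell}^{x_1}\Big[\frac{(\cT v_*)_2'-\theta(\cT v_*)_1'-\zeta_*''\Lambda b}{1+b'}+\zeta_*''v_1\Big],\qquad F^5_2=(\cT v_*)_1,\\
F^6_\pm&=\big[\kappa_\pm v_N\pm\fa\eta'-\mathscr W(c_\pm+v_N)+\jg\mp\sigma\tv_2(\theta)\big](\pm\ell).
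\end{align*}

\begin{proposition}\label{prop:F}
If $\delta$ is small, $T\le1$ and $\|U\|_\X,\|\tilde U\|_\X\le\delta$, then
\[
\|F(0)\|_\cC\le C_*T^{s/2},\qquad \|F(U)-F(\tilde U)\|_\cC\le(C\delta+C_*T^{s/2})\|U-\tilde U\|_\X .
\]
\end{proposition}
\begin{proof}
In Steps 1--3 time is frozen. We work on the ball $|U|_\rho\le\delta$, and all constants are uniform in $\rho$.

\step{Step 1 -- Principal Terms}
We claim that $\mathcal F_1=(F^1,F^4_1,F^5_1,F^6_\pm)$ satisfies
\begin{equation}\label{F1b}
\mathcal F_1(0)=0,\qquad D\mathcal F_1(0)=0,\qquad |D^2\mathcal F_1(U)[Z,Z']|_\rho\ls|Z|_\rho|Z'|_\rho .
\end{equation}
The maps $U\mapsto\nabla\bar X\in\mathfrak M$, $U\mapsto\cT$ and $U\mapsto(1+b')^{-1}\in\cM$ are power series that converge for small $|U|_\crit$. Thus $((\cT\cdot,\cT\cdot))_X-((\cdot,\cdot))$ is such a series, without constant term, with values in the bounded forms on $V^{1+r}\times V^{1-r}$, $r=0,s$. (The wall integral acquires only the bounded factor $1+\p_2\bar\xi$.) This settles the viscous part of $F^1$.

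For the capillary part, Cauchy's estimates give $\|\tv^{(n)}(\zeta_*')\|_{1/2+s}\le C^{n+1}n!$. So $\tv(\theta)-\tv(\zeta_*')$ is a convergent power series in $\eta'$, in the algebra normed by $\|\cdot\|_\cY+\rho^s\|\cdot\|_{1/2+s}$. Its linear term is $\sigma^{-1}\fa\eta'\cN_*$. Now apply \eqref{deriv}.

Each term of the series for the integrand of $F^4_1$ has degree at least two. It contains one factor measured by $\|v\|_{1+s}$ or $\|\eta''\|_{-1/2+s}$, which takes the weight $\rho^s$. The other factors are measured by $|U|_\crit$, because $\cM$ multiplies $H^{-1/2+s}$. The term $F^5_1$ has the same structure. Finally, $F^6_\pm$ is a $C^2$ function of $v_N(\pm\ell)$ and $\eta'(\pm\ell)$. It vanishes at the origin together with its gradient, by the definition of $c_\pm$, $\kappa_\pm$ and $\fa$.

\step{Step 2 -- Lower-Order Terms}
We claim that $\mathcal F_2=(F^2,F^4_2,F^5_2)$ is a power series, convergent for small $|U|_\crit$, with values in $V^{-1+s}\times H^{1/2+s}\times H^{1/2+s}_{\sin}$. Granting this, the weights in $|F|_\rho$ show that
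\begin{equation}\label{F2b}
\mathcal F_2,\ D\mathcal F_2\text{ and }D^2\mathcal F_2\text{ have norm at most }C_*\rho^{s/2}.
\end{equation}
The vector $\dot X$ is such a series with values in $H^{1/2}_{\sin}\times H^{1/2}$. By \eqref{ext}, so are $\overline{\dot X}\in H^1$ and $\dot J,\dot{\mathcal R}\in L^2$. The bulk integrals in $\mathcal I(w)$ are bounded by H\"older's inequality for $L^6\times L^2\times L^3$. Here we use $\bu\in H^1\subset L^6$, $w\in H^{1-s}\subset L^3$, and the boundedness of $\mathcal Q$ and $\cT$ on $L^{6/5}$ and $L^3$. The gravity term has a bounded coefficient. Every other nonconstant term contains $v_*\in V^{1+s}$, or else $\zeta_*''$ or $\tv(\zeta_*')'$, both of which lie in $H^{-1/2+s_1}$. These terms are covered by the product rules of Section 2.

\step{Step 3 -- The Inertial Term}
Since $\cM$ multiplies $H^{-1/6}(I)$, \eqref{geom} gives $\|DX[Z]\|_{5/6}\ls\rho^{2/3}|Z|^\flat_\rho$. By \eqref{ext}, the same bound holds for $DJ[Z]$ and $D\mathcal R[Z]$ in $L^3$. Differentiate $\int J\cT z\cdot\cT w$, and use the bounds for $\mathcal Q$ and $\cT$ on $L^{6/5}$, $L^2$ and $L^6$. We obtain
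\[
\|DG[Z]\|_{L^6\to L^2}\ls\rho^{2/3}|Z|^\flat_\rho,\qquad\|D^2G[Z,Z']\|_{L^6\to L^2}\ls\rho^{2/3}|Z|^\flat_\rho|Z'|_\crit .
\]
Also $\|DG[Z']\|_{L^2\to L^2}\ls|Z'|_\crit$ and $\|G-{\rm Id}\|_{L^2\to L^2}\ls\delta$. Therefore
\begin{equation}\label{F3b}
\begin{aligned}
\rho^{-1/2}\|D\Gamma[Z]\|_0&\le(C\delta+C_*\rho^{1/6})|Z|_\rho^\flat,\\
\rho^{-1/2}\|D^2\Gamma[Z,Z']\|_0&\le(C+C_*\rho^{1/6})|Z|_\rho^\flat|Z'|_\crit .
\end{aligned}
\end{equation}

\step{Step 4 -- Time Increments}
Let $h\le t/2$ and $U_\varsigma=U(t-h)+\varsigma\Delta_hU(t)$, and define $\tilde U_\varsigma$ likewise. Since $|\cdot|_\rho$ increases with $\rho$, both segments lie in the ball $|\cdot|_h\le\delta$. For $\mathcal F\in\{\mathcal F_1,\mathcal F_2,\Gamma\}$,
\[
\Delta_h\big(\mathcal F(U)-\mathcal F(\tilde U)\big)=\int_0^1\Big\{D\mathcal F(U_\varsigma)[\Delta_h(U-\tilde U)]+\big(D\mathcal F(U_\varsigma)-D\mathcal F(\tilde U_\varsigma)\big)[\Delta_h\tilde U]\Big\}d\varsigma .
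\]
The estimates \eqref{F1b}--\eqref{F3b} with $\rho=h$ give the required bound on the increments. For $\mathcal F_1$ and $\mathcal F_2$, the supremum bound follows on taking $\rho=t$. For $F^3$, both the existence of the limit and the supremum bound follow by summing the increments over dyadic times.
\end{proof}

\subsection{Existence and Uniqueness of Solution}

\begin{theorem}\label{thm:loc}
There are $\delta,\delta_1>0$ independent of $v_*$, and $T_*>0$, such that the following holds for $T\le T_*$. If $\mathsf d_0=\|v_0\|_1+\|\eta_0\|_\cZ\le\delta_1$, then \eqref{geo} has exactly one solution with $\|U\|_\X\le\delta$ and $U(0)=(v_0,\eta_0,0)$. It is a Lipschitz function of $(v_0,\eta_0)\in V^1\times\cZ$, and
\begin{equation}\label{locest}
\|U\|_\X+\operatorname*{ess\,sup}_{0<t<T}\ t\big(|\p_tU|_t+|\p_tU|_t^\flat\big)\ls\varepsilon:=\mathsf d_0+\|F(0)\|_\cC .
\end{equation}
It generates an $s$-regular solution on $(0,T]$, which attains the data generated by $(v_0,\eta_0,0)$.
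\end{theorem}
\begin{proof}
Send $U$ to the solution of \eqref{lin} with forcing $F(U)$ and the given data. Choose first $\delta$ small, and then $\delta_1$ and $T_*$. By Theorem \ref{thm:lin} and Proposition \ref{prop:F}, this map is a $\frac12$-contraction of the ball of radius $\delta$ into the ball of radius $\delta/2$. This gives existence, uniqueness, Lipschitz dependence and $\|U\|_\X\ls\varepsilon$.

To estimate $\p_tU$ we use the scaling argument of \cite[Angenent]{An}. For $\omega<1$ near $1$, the function $U^\omega(t)=U(\omega t)$ lies in the ball of radius $\delta$ and has the same data. It solves \eqref{lin} with forcing $F(U^\omega)$, except that $F^3$, $F^4$ and $F^5$ are increased by
\[
(\omega^{-1}-1)(v^\omega-v_0+F^3),\qquad(\omega-1)(v^\omega_N+F^4),\qquad(\omega-1)(v_1^\omega-\Lambda b^\omega+F^5).
\]
These additions have $\cC$ norm $\ls(1-\omega)\varepsilon$. By the contraction property, $\|U^\omega-U\|_\X\ls(1-\omega)\varepsilon$. Together with \eqref{U0}, this gives \eqref{locest}.

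In particular, $\|\p_tv\|_0\ls\varepsilon t^{-1/2}$ and $\|\p_tX\|_{5/6}\ls\varepsilon t^{-1/3}$. So \eqref{euler} yields
\begin{equation}\label{dtu}
\|\p_tu\|_{L^2(\Om(t))}\le C_*\varepsilon t^{-1/2}.
\end{equation}
We have $\zeta'=\theta\circ({\rm id}+b)^{-1}\in H^{1/2+s}$ and $\nabla u=(\nabla_{\mathcal A}\bu)\circ\Phi^{-1}\in H^s$. Thus $(u,\zeta)$ is an $s$-regular solution. As $t\to0$, $v$ converges in $L^2$, and $(\eta,b)$ converges in $H^1$ while staying bounded in $W^{1,\infty}$. Hence the data are attained.
\end{proof}

We next show that every regular solution can be written in these variables.

\begin{lemma}\label{lem:gauge}
Let $0<r\le s_1$ and $s\le\min\{r/8,s_0\}$. Let $(u,\zeta)$ be $r$-regular on an interval $[0,T')$, with $\mathsf d_0=\mathsf d(u(0),\zeta(0))$ sufficiently small. Then for small $T$ it is generated on $[0,T]$ by a solution $U$ of \eqref{geo} with $b(0)=0$, and $\limsup_{T\to0}\|U\|_\X\ls\mathsf d_0$.
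\end{lemma}
\begin{proof}
The function $\mathfrak u(y_1,t)=u_1(y_1,\zeta(y_1,t),t)$ is bounded in $H^{1/2+r}_{\sin}$. Consider the continuous functions $b$ on $\bar I\times[0,T]$ with $b(\pm\ell,t)=0$ and $|b'|\le1/2$, and the map
\[
b\mapsto\int_0^te^{-(t-t')\Lambda}\,\mathfrak u\big(\cdot+b(\cdot,t'),t'\big)\,dt' .
\]
Its values have norm $O(T^{r/2})$ in $L^\infty H^{3/2+r/2}$, and their time derivatives are bounded in $L^\infty H^{1/2+r/2}$. The map is continuous for uniform convergence, because $\mathfrak u$ is H\"older continuous in $y_1$. For small $T$, Schauder's theorem gives a fixed point $b$.

Put $\xi=\zeta(\cdot+b)-\zeta_*$, $\theta=\zeta'(\cdot+b)$ and $\eta=\xi-\int_{-\ell}^{x_1}\theta b'$, and let $v=({\rm Id}+\mathcal Q\mathcal R)(u\circ\Phi)-v_*$. By Section 5.1, $\p_tX=\dot X$ and the equation for $\eta$ holds. Hence $\eta$ and $b$ are bounded in $H^{3/2+r/2}$ and Lipschitz in time with values in $H^{1/2+r/2}$. The field $v$ is bounded in $V^{1+r/2}$. It is Lipschitz in time with values in $L^2$, since $\p_tu$ and $\dot{\mathcal R}$ are bounded in $L^2$, while $u$ and $\dot X$ are bounded in $L^\infty$. So $U=(v,\eta,b)$ solves \eqref{geo}.

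Interpolation gives $|\Delta_hU|_1+|\Delta_hU|_h^\flat=O(h^{r/4})$. Since $\alpha=2s\le r/4$, we get $\|U\|_\X\le|U(0)|_\crit+o(1)$ as $T\to0$. Finally, the contact law gives $|v_N(\pm\ell,0)|\ls\|\eta(0)\|_\cZ$, so that $|U(0)|_\crit\ls\mathsf d_0$.
\end{proof}

\begin{proposition}\label{prop:uniq}
{\rm(i)} Two regular solutions that agree at some time of their common interval agree at all later times.

{\rm(ii)} After a decrease of $\delta_1$, the following holds. Let $(u,\zeta)$ be $s$-regular on $(0,T')$ and attain data with $\mathsf d\le\delta_1$. Suppose that $\mathsf d(u(t_n),\zeta(t_n))\le\delta_1$ for some $t_n\to0$. Then $(u,\zeta)$ is the solution of Theorem \ref{thm:loc} for $t<\min\{T',T_*\}$.
\end{proposition}
\begin{proof}
(i) Suppose that the solutions agree at $t_0$. Take $\zeta_*=\zeta(t_0)$ and $v_*=u(t_0)$; the contact law gives $(v_*)_N(\pm\ell)=c_\pm$. Then $\mathsf d=0$ at $t_0$. For a small enough exponent $s$, Lemma \ref{lem:gauge} places both solutions in the uniqueness ball of Theorem \ref{thm:loc} for a short time. So they agree slightly beyond $t_0$. Since agreement is a closed condition, (i) follows.

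(ii) Suppose first that $(u,\zeta)$ is $s$-regular up to $t=0$. By interpolation, the norm of $\X$ with exponent $s/8$ is bounded by a constant times the norm with exponent $s$. Let $\delta_1$ and $T$ be small. Then the solution of Theorem \ref{thm:loc} lies in the uniqueness ball for the exponent $s/8$, and by Lemma \ref{lem:gauge} so does $(u,\zeta)$. They agree for a short time, and afterwards by (i).

In general, let $U_n$ be the solution of Theorem \ref{thm:loc} with the data $(u(t_n),\zeta(t_n))$. We have just shown that $U_n(t)$ generates $(u,\zeta)(t_n+t)$. By the Arzel\`a--Ascoli theorem, a subsequence of $U_n$ converges in $V^{1+s/2}\times H^{3/2+s/2}\times H^{3/2+s/2}$, locally uniformly in $t>0$. Every term of \eqref{geo} passes to the limit under this convergence, and the limit $U$ has $\|U\|_\X\le\delta$ by lower semicontinuity.

The data are attained and the slopes $\zeta'(t_n)$ are bounded. Hence $U_n(0)\to(v_0,\eta_0,0)$ in $L^2\times H^1\times H^1$, and \eqref{U0} gives $U(0)=(v_0,\eta_0,0)$. Thus $U$ is the solution of Theorem \ref{thm:loc}, and it generates $(u,\zeta)$.
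\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Take $\zeta_*=\zeta_\ini$, $s_1=\min\{m-3/2,1/8\}$ and $s\le s_0$. The space $V^{1+s_1}$ is dense in $V^1$, and by \eqref{cap} corner values can be adjusted at an arbitrarily small cost in $H^1$. So there are admissible fields $v_*$ arbitrarily close to $u_\ini$ in $H^1$. Choose one with $\|u_\ini-v_*\|_1$ much smaller than $\delta_1$. Theorem \ref{thm:loc} gives a solution $U$.

To prove \eqref{cont}, let $\epsilon>0$ be small and choose another admissible $\tilde v_*$ with $\|u_\ini-\tilde v_*\|_1\le\epsilon$. For small $T$, the corresponding solution has $\|\tilde U\|_\X\ls\epsilon$. The fields $v_*$ and $\tilde v_*$ have the same corner values. So, for small $T$, the triple $(\tilde v_*-v_*+\tilde v,\tilde\eta,\tilde b)$ lies in the uniqueness ball for $v_*$, and it equals $U$. As $\epsilon$ is arbitrary,
\[
\|v_*+v(t)-u_\ini\|_1+\|\eta(t)\|_\cZ+\|b'(t)\|_\cM\to0\qquad\text{as }t\to0 .
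\]
This gives the convergence of the velocity in \eqref{cont}. For the surface we use
\begin{equation}\label{back}
(\zeta'-\zeta_*')\circ({\rm id}+b)=\eta'+\zeta_*'-\zeta_*'\circ({\rm id}+b).
\end{equation}
The last difference is bounded in $H^{1/2+s_1}$ and tends to $0$ uniformly. It therefore tends to $0$ in $\cY$.

Any solution satisfying \eqref{cont} has $\mathsf d(u(t),\zeta(t))\to\|u_\ini-v_*\|_1$. Given two such solutions, run the construction with $s$ below both of their exponents and apply Proposition \ref{prop:uniq}.
\end{proof}

\section{Uniform Bounds and Global Well-Posedness}

Let $(u,\zeta)$ be a regular solution with $\int_I(\zeta-\zeta_0)=0$, a condition that is preserved in time. In this section and the next, norms of fields are taken on $\Om(t)$. Put $z=\zeta-\zeta_0$ and
\[
\mathcal S=\int_I\frac g2z^2+\sigma\Big(\sqrt{1+|\zeta'|^2}-\sqrt{1+|\zeta_0'|^2}-\tv_2(\zeta_0')z'\Big)\ge0 .
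\]
By \eqref{equil} and the contact law, every $q\in H^{1/2+s}(I)$ of mean zero satisfies
\begin{equation}\label{cap-id}
\langle g\zeta-\sigma\mathcal H(\zeta),q\rangle=\int_Igzq+\sigma\langle q',\tv_2(\zeta')-\tv_2(\zeta_0')\rangle+\sum_\pm\big(\mathscr W(\p_t\zeta)q\big)(\pm\ell).
\end{equation}
In particular,
\begin{equation}\label{dS}
\langle g\zeta-\sigma\mathcal H(\zeta),\p_t\zeta\rangle=\frac{d\mathcal S}{dt}+\sum_\pm\big(\mathscr W(\p_t\zeta)\p_t\zeta\big)(\pm\ell).
\end{equation}
Since $|\tv_2|\le1$, the contact law also gives the unconditional bound
\begin{equation}\label{speed}
|\p_t\zeta(\pm\ell,t)|\le\max_{|x|\le2\sigma}|\mathscr V(x)| .
\end{equation}
The transport formula $\frac d{dt}\int_{\Om(t)}f=\int_{\Om(t)}(\p_tf+u\cdot\nabla f)$ holds for $f\in W^{1,1}$ in space-time. This is the divergence theorem on the space-time domain, which is Lipschitz for positive times.

\begin{proposition}\label{prop:decay}
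Let $(u,\zeta)$ be a regular solution on $(0,T)$ attaining data with $\int_I(\zeta_\ini-\zeta_0)=0$. Suppose that $|\zeta'|\le K$ and $\zeta\ge1/K$. Then $\mathcal E=\|u\|_0^2+\|\zeta-\zeta_0\|_1^2$ satisfies $\mathcal E(t)\le Ce^{-2c_1t}\mathcal E(0)$. The constants $C,c_1>0$ depend only on $K$, $\zeta_0$ and the physical parameters.
\end{proposition}
\begin{proof}
The domains $\Om(t)$ are uniformly Lipschitz, so the Korn and trace inequalities hold on them with uniform constants. Let $E=\frac12\|u\|_0^2+\mathcal S$, which is comparable to $\mathcal E$, and let $\mathcal D=\|u\|_1^2+\sum_\pm|\p_t\zeta(\pm\ell)|^2$. Take $w=u$ in \eqref{weak}, and use \eqref{dS} and \eqref{speed}. We get $dE/dt\le-c\mathcal D$.

Let $\chi_K$ be smooth, equal to $0$ for $y_2\le0$ and to $1$ for $y_2\ge1/K$. Define
\[
w=\Big(-\chi_K'(y_2)\int_{-\ell}^{y_1}z,\ \chi_K(y_2)z(y_1)\Big).
\]
Then $w\in V^1(\Om(t))$ and $w\cdot\cN=z$. Moreover $\|w\|_1\ls\|z\|_1$, $\|\nabla w\|_{L^\infty}\ls1$ and $\|\p_tw\|_0\ls\|\p_t\zeta\|_0\ls\|u\|_1$. By \eqref{weak} and \eqref{cap-id},
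\begin{align*}
\frac d{dt}\int_{\Om(t)}u\cdot w&=\int_{\Om(t)}u\cdot(\p_tw+u\cdot\nabla w)-((u,w))-\langle g\zeta-\sigma\mathcal H(\zeta),z\rangle\le C\mathcal D-c\|z\|_1^2 .
\end{align*}
For small $\epsilon>0$, the functional $E+\epsilon\int u\cdot w$ is comparable to $\mathcal E$, and its derivative is at most $-c'\mathcal E$. Gronwall's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\step{Step 1 -- Local Estimates}
Take $\zeta_*=\zeta_0$, $v_*=0$, $s_1=1/8$ and $s\le s_0$. By \eqref{equil} we have $c_\pm=0$ and $F(0)=0$. Also $\mathsf d\approx\mathfrak N$ near equilibrium. Write
\[
\mathfrak N(t)=\mathfrak N(u(t),\zeta(t)),\qquad \mathfrak H(t)=\|u(t)\|_{1+s}+\|\zeta(t)-\zeta_0\|_{3/2+s}.
\]
We combine \eqref{locest}, \eqref{dtu} and \eqref{back}, noting that $\zeta_0$ is smooth. There is $\delta_2>0$ such that data with $\mathfrak N(0)\le\delta_2$ generate a solution on $(0,T_*]$ with
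\begin{equation}\label{step}
\mathfrak N(t)+t^s\mathfrak H(t)+t^{1/2}\|\p_tu\|_0\ls\mathfrak N(0).
\end{equation}
Its slope and its minimum height obey fixed bounds, so Proposition \ref{prop:decay} applies.

\step{Step 2 -- Synthesis}
Let $t_n=nT_*/2$ and $\mathfrak N_n=\mathfrak N(t_n)$. As long as $\mathfrak N_n\le\delta_2$, we restart the solution at $t_n$. By Proposition \ref{prop:uniq}, the new piece agrees with the old one where they overlap. Interpolation gives $\mathfrak N\ls\mathcal E^{\vartheta/2}\mathfrak H^{1-\vartheta}$ for some $\vartheta=\vartheta(s)\in(0,1)$. Proposition \ref{prop:decay} and \eqref{step} therefore give
\[
\mathfrak N_{n+1}\le C_1\big(e^{-c_1t_{n+1}}\mathfrak N_0\big)^\vartheta\,\mathfrak N_n^{1-\vartheta}.
\]
Choose $C_2\ge1$ with $C_2^\vartheta\ge C_1e^{c_1T_*/2}$, and take $\delta_0\le\delta_2/C_2$. By induction, $\mathfrak N_n\le C_2e^{-c_1t_n}\mathfrak N_0\le\delta_2$ for all $n$. So the solution is global.

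For $t\le t_1$, \eqref{main-est} is \eqref{step}. For $t\in[t_{n+1},t_{n+2}]$, it follows from \eqref{step} started at $t_n$. Uniqueness follows from Proposition \ref{prop:uniq} after a further decrease of $\delta_0$.
\end{proof}

\section{Non-Existence below \texorpdfstring{$H^1$}{H1}}

By \eqref{speed}, a contact point moves at bounded speed. We choose a velocity that lifts the neighboring surface faster than this.

\begin{proof}[Proof of Theorem \ref{thm:non}]
\step{Step 1 -- The Data}
Let $\psi\in C_c^\infty(B_1)$ equal $1$ on $B_{1/2}$, and put $\phi=(-\p_2,\p_1)(x_1\psi)$. This field is divergence free, is tangent to $\{x_1=0\}$, and equals $e_2$ on $B_{1/2}$. Let $y_*=(\ell,\zeta_0(\ell))$, let $d_0>0$ be small, and set
\[
d_n=d_0^{4^n},\qquad \phi_n=\phi\Big(\frac{\cdot-y_*}{d_n}\Big),\qquad u_\sharp=\sum_{n\ge0}|\log d_n|^2\phi_n .
\]
Since $\|\phi_n\|_{H^r}\ls d_n^{1-r}$, we have $u_\sharp\in V^r$ for $1/2<r<1$.

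Suppose that a regular solution with $|\zeta'|\le K$ attains $(\epsilon u_\sharp,\zeta_0)$. For small times $\zeta$ is bounded below, so the domains are uniformly Lipschitz. Constants may now depend on $K$ and $\epsilon$. For large $n$ put
\[
d=d_n,\qquad A=\epsilon|\log d|^2,\qquad T=d^2/A^2,\qquad W=\epsilon\sum_{j\le n}|\log d_j|^2\phi_j,\qquad w=u-W .
\]
On the ball of radius $d/2$ about $y_*$ we have $W=A'e_2$ with $A'\ge A$. The coefficients in the sum grow geometrically, so
\begin{gather*}
\|W\|_{L^\infty}+\|\nabla W\|_0+\|\nabla W\|_{L^1(\Sigma(t))}\ls A,\qquad \|\nabla W\|_{L^\infty}+\|\nabla^2W\|_0\ls A/d,\\
\|W\|_{L^2(\p\Om(t))}+\|\nabla W\|_{L^2(\p\Om(t))}\ls Ad^{-1/2},\qquad\|w(0)\|_0\ls Ad^4 .
\end{gather*}

\step{Step 2 -- Relative Energy Estimate}
Test \eqref{weak} with $w$ and use \eqref{dS}:
\[
\frac d{dt}\Big(\frac12\|w\|_0^2+\mathcal S\Big)+((w,w))\le-((W,w))+\langle g\zeta-\sigma\mathcal H(\zeta),W\cdot\cN\rangle-\int_{\Om(t)}(u\cdot\nabla W)\cdot w .
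\]
Write $\mathcal H(\zeta)\cN=\tv(\zeta')'$ and integrate by parts. Since $|\tv|=1$, the middle term on the right is $\ls A$. An integration by parts in the first term, followed by the trace inequality, gives
\[
|((W,w))|\ls Ad^{-1}\|w\|_0+Ad^{-1/2}\|w\|_0^{1/2}\|w\|_1^{1/2}.
\]
The last term is $\ls Ad^{-1}\|w\|_0^2+A^2\|w\|_0$. By the inequalities of Korn and Young, and since $Ad\le1$,
\[
\frac d{dt}\Big(\frac12\|w\|_0^2+\mathcal S\Big)+c\|w\|_1^2\ls A+A^2d^{-2}\|w\|_0^2 .
\]
We have $\mathcal S(0)=0$, $A^2d^{-2}T=1$ and $\|w(0)\|_0^2\ls AT$. Gronwall's lemma gives
\begin{equation}\label{rel}
\int_0^T\|w\|_1^2\,dt\ls AT .
\end{equation}

\step{Step 3 -- The Contradiction}
By \eqref{speed} and the slope bound, $|\zeta(y_1,t)-\zeta_0(\ell)|\ls T$ for $\ell-T<y_1<\ell$ and $t\le T$. Since $T/d\to0$, this part of the surface lies where $W=A'e_2$. There $\p_t\zeta=A'+w\cdot\cN$. Splitting the cosine series at frequency $1/T$ shows that
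\[
\frac1T\int_{\ell-T}^\ell|q|\ls|\log T|^{1/2}\|q\|_{1/2}.
\]
Apply this to the trace of $w$, integrate over $0<t<T$, and use \eqref{rel}:
\[
CT\ge\frac1T\int_{\ell-T}^\ell\big(\zeta(y_1,T)-\zeta_0(y_1)\big)\,dy_1\ge AT-CT\big(A|\log T|\big)^{1/2}.
\]
Since $|\log T|\ls|\log d|\ls A^{1/2}$, we conclude that $A\ls1+A^{3/4}$. This is false for large $n$.
\end{proof}

\end{document}
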